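\documentclass[11pt,leqno]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\title{Classification of compatible pairs of scalar Hamiltonian operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\V{{\cal V}}
\def\cP{{\cal P}}
\def\cM{{\cal M}}
\def\g{\mathfrak{g}}
\def\fs{\mathfrak{s}}
\def\fq{\mathfrak{q}}
\def\ft{\mathfrak{t}}
\def\vt{\vartheta}
\def\wh{\widehat}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

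\begin{document}
\maketitle
\begin{abstract}
Using the odd Poisson superalgebra of variational polyvector fields, we attach to a scalar
Hamiltonian operator a finite-dimensional Lie algebra with an invariant form. By means of this
construction we find all compatible pairs of scalar Hamiltonian differential operators, of
arbitrary orders, up to contact transformations.
\end{abstract}

\section*{Introduction}
In 1978 F.\ Magri \cite{Ma} explained the integrability of the Korteweg-de Vries equation by the
fact that it is Hamiltonian in two ways:
\begin{equation}\label{kdv}
\frac{du}{dt}=D\,\frac{\delta}{\delta u}\int\frac{u^3-u'^2}{2}\,dx
=(D^3+2uD+u')\,\frac{\delta}{\delta u}\int\frac{u^2}{2}\,dx .
\end{equation}
Here $D$ is the total derivative in $x$. A skew-adjoint differential operator $H$, with
coefficients depending on $x,u,u',\dots$, is called {\em Hamiltonian} if the bracket
$\int\frac{\delta G}{\delta u}H\frac{\delta F}{\delta u}\,dx$ satisfies the Jacobi identity. Two
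linearly independent operators form a {\em compatible pair} if all their linear combinations are
Hamiltonian, as happens in (\ref{kdv}). Such pairs are the input of the Lenard-Magri scheme
\cite{Ma}, \cite{GD}, and it is a basic problem to find all of them.

Hamiltonian operators of order at most $5$ were classified in \cite{GD}, \cite{AV}, \cite{Mo},
\cite{O}, \cite{C}, and compatibility in low orders was studied by Cooke \cite{C1}. De Sole, Kac
and Wakimoto \cite{DKW} continued the computations for single operators up to order $13$. They
also found the infinite compatible family
\begin{equation}\label{HN}
H^{(N)}=D^2d^{N-3}D,\qquad N=3,5,7,\dots,\qquad\mbox{where } d=u^{-1}D,
\end{equation}
and proposed a conjectural classification of scalar bi-Hamiltonian equations. Recent work on
compatible pairs, such as \cite{LOV}, deals with operators of fixed low orders. To our knowledge,
the compatible pairs of unrestricted orders have not been determined.

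Here we solve this problem. Products of operators will always mean compositions, and $^*$ denotes
the adjoint. For a polynomial $c(x)$ of degree at most $2$ let
$$B_c=d^2D-cD+\tfrac12c',\qquad B=B_{4x},\qquad C=dD-xD+1,\qquad M=d^2-4x,$$
$$L_1=(d-2x)(d-x)d(d+x)(d+2x),\quad L_2=MdM-6Mxd-6dxM,\quad L_3=(d^2-x)d(d^2-x).$$
An operator is called {\em quasiconstant} if its coefficients depend only on $x$.

\begin{theorem}\label{main}
Each of the following vector spaces consists of Hamiltonian operators, and any compatible pair of
scalar Hamiltonian operators is taken into one of them by a contact transformation.
\begin{center}
\begin{tabular}{lll}
 & space & orders\\[2pt]
(i) & all skew-adjoint quasiconstant operators & $1,3,5,\dots$\\
(ii) & $\la H^{(3)},H^{(5)},H^{(7)},\dots\ra$ & $3,5,7,\dots$\\
(iii) & $\la D,\ 2uD+u',\ D^3\ra$ & $1,1,3$\\
(iv) & $\la D^3,\ 2xD^3+3D^2,\ x^2D^3+3xD^2,\ H^{(5)}\ra$ & $3,3,3,5$\\
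(v) & $\la D^3,\ D^2B_c,\ B_c^*DB_c\ra$, where $c=x^2$ & $3,5,7$\\
(vi) & $\la D^3,\ D^2B,\ B^*DB,\ B^*(Dd^2-4xD-2)B\ra$ & $3,5,7,9$\\
(vii) & $\la D^3,\ C^*uL_1C\ra$ & $3,9$\\
(viii) & $\la D^2B,\ B^*uL_2B\ra$ & $5,11$\\
(ix) & $\la D^2B,\ B^*uL_3B\ra$ & $5,11$
\end{tabular}
\end{center}
\end{theorem}

The spaces (iii)--(vi) come from $sl_2$, and (vii)--(ix) come from $sl_3$. None of the nine can be
omitted (Remark \ref{irredundant}). We do not claim that the individual operators are new. Those
outside (i), (ii) have orders within the range of \cite{C}, \cite{DKW}, and factorizations through
operators like $B_c$ and $C$ are used in \cite{DKW}. What is new is that the list of pairs is
complete. Vodov\'a \cite{Vo} showed that the substitution $x=v$, $u=1/v_y$ makes the operators
(ii) quasiconstant. Thus we obtain the following.

\begin{corollary}
If one operator of a compatible pair has order greater than $11$, then both become quasiconstant
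after a contact transformation, possibly followed by the substitution $x=v$, $u=1/v_y$.
\end{corollary}

Our method has a parallel in the classification of Nambu-Poisson algebras by Cantarini and Kac
\cite{CK}. They encode a bracket by an element $\mu$ of a universal odd Poisson superalgebra, pass
to a ``good pair'', and determine the good pairs from a known classification of graded Lie
superalgebras. We use the variational version of that superalgebra \cite{DK}. For us a good pair
is a Lie algebra with an invariant form together with a plane in it, and the known classification
is Vergne's theorem on graded filiform Lie algebras \cite{Ve}. The way back from a Lie algebra to an
operator is a Hamiltonian reduction in the spirit of Drinfeld and Sokolov \cite{DS}. In \cite{DKW}
the normalization of the leading coefficient in arbitrary order rests on two conjectures, so we
prove what we need of it in Section \ref{sec:bounded}.

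We work over $\C$ with holomorphic functions, and all statements are local, near a generic point.

\section{Hamiltonian operators and odd Poisson superalgebras}
Let $\V$ be the algebra of holomorphic functions on a domain of the jet space, each depending on
finitely many of $x,u,u',\dots$. We shrink the domain whenever convenient. An identity proved on a
smaller domain holds on the original one by analytic continuation.

Let $\cP=\V[\theta_0,\theta_1,\dots]$, where the $\theta_k$ are odd, $\theta=\theta_0$ and
$D\theta_k=\theta_{k+1}$. On elements of positive degree in the $\theta_k$, the map $D$ is
injective and its image is the kernel of $\delta/\delta\theta$. The space $\cP/D\cP$ carries the
Schouten bracket, for which $u$ and $\theta$ are conjugate variables. Skew-adjoint operators
$H=\sum_{j=0}^Nh_jD^j$ correspond bijectively to its quadratic elements
$\mu=\frac12\int\theta H\theta$. The order $N=2n+1$ of such an operator is odd. We use the
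following standard facts (\cite[Chapter 7]{O2}, \cite{DK}). The operator $H$ is Hamiltonian if and
only if $[\mu,\mu]=0$, that is,
\begin{equation}\label{jacobi}
H\theta\cdot\frac{\delta\mu}{\delta u}\in D\cP .
\end{equation}
In this case $X^2=0$, where $X$ is the odd derivation of $\cP$, commuting with $D$, given by
\begin{equation}\label{X}
Xx=0,\qquad Xu=H\theta,\qquad X\theta=\frac{\delta\mu}{\delta u}
=\frac12\sum_k(-D)^k\Big(\theta\,\frac{\partial (H\theta)}{\partial u^{(k)}}\Big).
\end{equation}
A {\em pencil} is the span of a compatible pair. Its order is the largest order of its members.

\begin{remark}\em
A contact transformation is a change of variables $y=y(x,u,u')$, $v=v(x,u,u')$ such that
${\rm d}v-v_y{\rm d}y=\rho\,({\rm d}u-u'{\rm d}x)$. It takes a Hamiltonian operator $H$ to the
Hamiltonian operator $\tilde H=\rho H\rho\,y'$, where $y'=Dy$ and $D=y'D_y$ \cite{Mo}, \cite{O}.
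For a point transformation with Jacobian $J$ we have $\rho=J/y'$. Hence the new leading
coefficient is
\begin{equation}\label{lead}
\tilde h_N=\rho^2(y')^{N+1}h_N,\qquad\mbox{and}\qquad \tilde h_N=J^2(y')^{N-1}h_N
\ \mbox{ for a point transformation.}
\end{equation}
\end{remark}

\begin{definition}
Let $\Delta\geq0$ be real. Give $\theta_k$ weight $k$, give $u^{(k)}$ weight $k-\Delta$ for
$k>\Delta$, and give weight $0$ to all functions of $x$ and of the $u^{(k)}$ with $k\leq\Delta$. An
operator $H$ of order $N$ is $\Delta$-bounded if $H\theta$ is a polynomial of weight at most $N$ in
the variables of positive weight. It is bounded if it is $0$-bounded.
\end{definition}

By (\ref{X}), $X\theta$ then has weight at most $N+\Delta$. If $H$ is bounded, the only term of
$X\theta$ containing some $\theta_k$ with $k\geq N$ is $\gamma\,\theta_N\theta$. The function
$\gamma=\gamma(x,u)$ depends linearly on $H$.

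\section{Some facts on graded Lie algebras}
In this section Lie algebras are finite-dimensional over a field $\K$ of characteristic $0$. A Lie
algebra is {\em quadratic} if it is endowed with a non-degenerate invariant symmetric form
$(\cdot,\cdot)$. We use three results from \cite[Chapters II, III]{J}:
\begin{itemize}
\item[J1)] a graded Lie algebra whose homogeneous elements are $\ad$-nilpotent is nilpotent;
\item[J2)] if $[[a,b],b]=0$, then $\ad[a,b]$ is nilpotent;
\item[J3)] if $h=[a,f]$ and $[h,f]=-2f\neq0$, then $h,f$ belong to an $sl_2$-triple.
\end{itemize}
We also use the following consequence of Vergne's classification.

\begin{theorem}\cite{Ve}\label{vergne}
Let $\g_1\oplus\dots\oplus\g_m$ be a graded Lie algebra generated by $\g_1$, with $\dim\g_1=2$ and
$\dim\g_j=1$ for $2\leq j\leq m$. Then some non-zero $Y\in\g_1$ commutes with
$\g_2,\dots,\g_{m-2}$, and also with $\g_{m-1}$ if $m\geq 4$ is even.
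\end{theorem}

\begin{lemma}\label{abelian}
Let $\g$ be a quadratic Lie algebra with basis $e_1,\dots,e_N$, where $N=2n+1\geq5$ and
$(e_{n+1},e_{n+1})\neq0$. Put $e_i=0$ for other $i$. Suppose that $[e_i,e_j]\in\K e_{i+j-r}$ for a
fixed integer $r\geq1$, and that $\partial:e_i\mapsto e_{i+1}$ is a derivation. Then $\g$ is
abelian.
\end{lemma}
\pf Write $[e_r,e_i]=\alpha_ie_i$, and let $\alpha=\alpha_{r+1}$ (or $\alpha=0$ if $r\geq N$).
Applying $\partial$, we get $[e_{r+1},e_i]=(\alpha_i-\alpha_{i+1})e_{i+1}$. Applying $\ad e_r$ to
this, we get $\alpha_{i+1}-\alpha_i\in\{0,\alpha\}$.

Suppose $\alpha\neq0$. Then the $\alpha_i/\alpha$ are integers, positive for $i>r$. Invariance of
the form gives $\alpha_{n+1}=0$, so $r\geq n+1\geq3$. Using $\ad e_{i+1}=[\partial,\ad e_i]$ twice,
we find
$$\sum\alpha_i^2=\tr(\partial\,[\ad e_{r-1},\ad e_r])
=-\alpha_{r-1}\tr(\partial\,[\partial,\ad e_{r-2}])=0,$$
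a contradiction. Thus all $\alpha_i$ vanish, and $\K\partial\ltimes\g$ is nilpotent by J1). For
$2\leq k\leq N+1$, the $k$-th term of its lower central series has codimension at least $k$ and
contains $e_k,\dots,e_N$, so it is their span. Hence $[e_i,e_j]\in\la e_k:k\geq i+j\ra$, which
forces $[e_i,e_j]=0$. \epf

\begin{lemma}\label{ranktwo}
Let $\fq=\fs\oplus V$ be a complex Lie algebra, where $\fs\simeq sl_2$ is a subalgebra and $V$ is
an irreducible $\fs$-module of even highest weight $k\geq4$. If $[V,V]\neq0$, then $\fq$ is simple
of type $A_2$, $B_2$ or $G_2$, with $k=4,6,10$ respectively, and $\fs$ is principal.
\end{lemma}
\pf The only possible proper non-zero ideal is $V$. If $V$ were an ideal, it would be perfect with
$\fs$-stable radical, hence semisimple. Then $\fs$ would act on it by inner derivations, so $V$
would contain the adjoint $\fs$-module, which is false. Thus $\fq$ is simple. The centralizers of
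$h$ and of $e$ are $2$-dimensional, so the rank is $2$ and $\fs$ is principal. \epf

\section{The main construction}
Let $\g$ be a quadratic Lie algebra and $A(x,u)$ a $\g$-valued function. Put $\nabla=D+\ad A$. Let
$\cM$ be the direct sum of $\V\otimes\g$, whose elements we write as $\wh\xi$, and of the free
$\V$-module with basis $\omega=\omega_0,\omega_1,\dots$. Define $D$ on $\cM$, and $\theta\in\cM$, by
\begin{equation}\label{hat}
D\wh\xi=\wh{\nabla\xi}+(\xi,A_u)\,\omega,\qquad D\omega_k=\omega_{k+1},\qquad\theta=\wh{A_u}.
\end{equation}
If $\vt\in\g\otimes\cM$ is defined by $\wh\xi=(\xi,\vt)$, the first formula reads
$\nabla\vt=A_u\omega$.

\begin{definition}
The pair $(\g,A)$ realizes an operator $H$ of order $N=\dim\g$ if $\omega=H\theta$ in $\cM$.
\end{definition}

Gauge transformations by automorphisms of the quadratic Lie algebra $\g$ depending on $x$ do not
change $H$. If $y=\varphi(x)$, $v=\psi(x,u)$, then $(\g,A/\varphi')$ realizes the transformed
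operator.

\begin{proposition}\label{realized}
If $(\g,A)$ realizes $H$, then $H$ is Hamiltonian, and
\begin{equation}\label{gram}
(\nabla^iA_u,\nabla^jA_u)=0\ \mbox{ for } i+j<N-1,\qquad
(\nabla^iA_u,\nabla^{N-1-i}A_u)=\pm1/h_N .
\end{equation}
\end{proposition}
\pf Let $r$ be the least index with $(\nabla^rA_u,A_u)\neq0$. By (\ref{hat}),
$\theta_k=D^k\theta$ equals $\wh{\nabla^kA_u}$ for $k\leq r$, and the highest $\omega$ in
$\theta_{r+1+j}$ is $(\nabla^rA_u,A_u)\omega_j$. So $\omega=H\theta$ forces $r=N-1$, and
(\ref{gram}) follows. In particular the $\theta_k$ form a basis of $\cM$, and $\cP$ is its exterior
algebra. In the symmetric square of $\cM$ we have $D(\vt,\vt)=2\theta\cdot H\theta$, so $H$ is
skew-adjoint.

Define an odd derivation $X'$ of $\cP$ by $X'x=0$, $X'u^{(k)}=\omega_k$, $X'\omega_k=0$ and
$X'\vt=-\frac12[\vt,\vt]$. It commutes with $D$, and
$D(\vt,[\vt,\vt])=3\omega(A_u,[\vt,\vt])=-6\,\omega X'\theta$. Hence $\int\omega X'\theta=0$.
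Computing $X'\mu$ in two ways, we get
$\frac12\int\omega X'\theta=\int\omega\frac{\delta\mu}{\delta u}+\int\omega X'\theta$. This proves
(\ref{jacobi}). \epf

In the next three examples $A=u\,a(x)$, where $a(x)=a+xb$ and $\la a,b\ra$ is isotropic. Then
$\wh b=D\theta$ and $\wh{[a,b]}=dD\theta$. In each example we first compute $H$ from some
relations in $\g$, and then exhibit Lie algebras in which these relations hold. Note that
(\ref{jacobi}) is a closed condition on $H$, invariant under rescaling.

\begin{example}\label{exA}\em
For $\deg c\leq2$ put $T_0=D^3$, $T_2=-B_c^*DB_c$ and
$$T_1=D^2B_c=-B_c^*D^2=H^{(5)}-cD^3-\tfrac32c'D^2 .$$
For $\deg c\leq1$ put also $T_3=-B_c^*(Dd^2-cD-\frac12c')B_c$. Then $T_{j+1}=-B_c^*D^{-1}T_j$.
Hence the span of $T_0,\dots,T_m$ depends only on $c$ modulo constants. For $c=0$ we have
$T_j=H^{(2j+3)}$.

Let $1\leq m\leq2$, or let $m=3$ and $\deg c\leq1$. Suppose that $y_0=[a,b],y_1,\dots,y_m\in\g$ are
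orthogonal to $a$ and $b$, that $\sum p_jy_j=0$ with $p_m=1$, and that for $j<m$
\begin{equation}\label{relA}
[a(x),[a(x),y_j]]=y_{j+1}+c\,y_j,\qquad[a(x),[b,y_j]]=\tfrac12c'y_j,\qquad
(y_j,y_0)=\delta_{j,m-1}.
\end{equation}
Put $\eta_j=u\wh y_j$, so that $\eta_0=D^2\theta$. By (\ref{hat}),
$$Dd\,\wh y_j=\wh{[b,y_j]}+\eta_{j+1}+c\eta_j,\qquad
D\wh{[b,y_j]}=\tfrac12c'\eta_j+\delta_{j,m-1}\omega .$$
Hence $-B_c^*\eta_j=D\eta_{j+1}+\delta_{j,m-1}\omega$, and therefore
$\omega=\sum p_jT_j\theta$.

To satisfy (\ref{relA}), let $t_1,\dots,t_m$ be generic and $P(t)=\prod(t-t_i)=\sum p_jt^j$.
Normalize the form on $sl_2$ by $[\xi,[\xi',\xi'']]=(\xi,\xi')\xi''-(\xi,\xi'')\xi'$. In the $i$-th
copy of $sl_2$ choose $a_i,b_i$ with $(a_i+xb_i,a_i+xb_i)=c+t_i$. Then multiply the form of this
copy by the number $k_i$ for which $[a_i,b_i]$ gets square $1/P'(t_i)$. The binary quadratic form
$\sum k_i(c+t_i)$ has rank at most $3-m$ in three cases: for $m=1$; for $m=2$, $c=x^2$, when it is
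a multiple of $x^2$; and for $m=3$, $c=4x$, when it is zero. So in $\g=sl_2^m\oplus\C^{3-m}$ we can
add central components to $\sum a_i$ and $\sum b_i$ to obtain $a,b$ spanning an isotropic plane.
The elements $y_j=\sum t_i^j[a_i,b_i]$ satisfy all the requirements, and $\dim\g=2m+3$. Hence the
spaces (iv), (v), (vi) consist of Hamiltonian operators.
\end{example}

\begin{example}\label{exB}\em
Let $a(x)=e+v+xb$ and $v_j=(\ad e)^jv$. Suppose that for some $e^*\in\g$, some central $z$ and some
constants $\tau$ and $\alpha\neq0$ we have
$$[b,e]=e,\quad[b,e^*]=-e^*,\quad[b,v]=-2v,\quad[e,e^*]=z+2\tau b,\quad(b,b)=0,\quad(e,e^*)=1,$$
$$v_5=[v,e^*]=[v,v_1]=[v,v_2]=0,\qquad[v,v_3]=\alpha e^*.$$
Put $y=[e,e^*]$ and $\Psi=\wh y-x\wh{e^*}$. Then $[v,v_4]=2\alpha y$, $(v,v_4)=-\alpha$ and
$(z,b)=1$. Formula (\ref{hat}) gives $3\wh v=C\theta$ and
$$d\wh{e^*}=\Psi+u^{-1}\omega,\qquad D\wh y=x\omega+2\tau D^2\theta,\qquad
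\wh v_{j+1}=(d-(j-2)x)\wh v_j\quad(j\leq2),$$
$$\wh v_4=(d-x)\wh v_3-\alpha\wh{e^*},\qquad(d-2x)\wh v_4=2\alpha\wh y-\alpha u^{-1}\omega .$$
The first two displayed equations give $\omega=2\tau D^3\theta-C^*u\Psi$. The others give
$L_1\wh v=3\alpha\Psi$. Thus
$$\omega=\Big(2\tau D^3-\frac1{9\alpha}C^*uL_1C\Big)\theta .$$
The relations hold with $\tau=1$ in $sl_3\oplus\C$. Take a principal triple $e,h,f=e^*$ with
$(e,f)=1$, take for $b$ an isotropic sum of $h/2$ and a central element, and take for $v$ a lowest
root vector. Rescaling $v$, we get every $\alpha\neq0$. Hence (vii) consists of Hamiltonian
operators.
\end{example}

\begin{example}\label{exC}\em
Let $e,h,f$ be an $sl_2$-triple spanning an isotropic subalgebra $\fs\subset\g$. Let $v$ be a lowest
weight vector of weight $-k$, where $k=4$ or $k=1$. Put $v_j=(\ad e)^jv$ and $a(x)=e+v+xf$. Suppose
that $\xi\mapsto\xi^\circ$ is an $\fs$-module map $\fs\to\g$ with $(e,f^\circ)=1$ and
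$[v,\fs^\circ]=0$. Applying (\ref{hat}) to $f,h$ and to $f^\circ,h^\circ,e^\circ$, we get
\begin{equation}\label{relC}
u\wh h=D^2\theta,\qquad(k+2)\wh v=B\theta,\qquad d\wh{f^\circ}=\wh{h^\circ}+u^{-1}\omega,\qquad
\omega=-\tfrac12B^*u\wh{h^\circ}.
\end{equation}
For constants $\alpha\neq0$ and $\beta$ put $f_1=\alpha f^\circ+\beta f$ and $h_1=[e,f_1]$. Then
$d\wh f_1=\wh h_1+\alpha u^{-1}\omega$.

If $k=4$, suppose that $[v,v_1]=[v,v_2]=0$ and $[v,v_3]=f_1$. Then $[v,v_4]=2h_1$,
$(v,v_4)=-\alpha$, and
$$\wh v_2=M\wh v,\quad\wh v_3=(dM-6xd)\wh v,\quad d\wh v_3=\wh v_4+6x\wh v_2+\wh f_1,\quad
d\wh v_4=4x\wh v_3+2\wh h_1-\alpha u^{-1}\omega .$$
Hence $L_2\wh v=3\wh h_1$.

If $k=1$, then $y=[v,v_1]$ is $\fs$-invariant. Put $w_j=[y,v_j]$ and suppose that $[v,w_0]=f_1$.
Then $[v,w_1]=[v_1,w_0]=\frac12h_1$, $(v,w_1)=-\alpha$, and
$$\wh y=(d^2-x)\wh v,\quad d\wh y=-\wh w_0,\quad d\wh w_0=\wh w_1+\wh f_1,\quad
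d\wh w_1=x\wh w_0+\tfrac12\wh h_1-\alpha u^{-1}\omega .$$
Hence $L_3\wh v=-\frac32\wh h_1$. By (\ref{relC}), in the two cases
$$2\alpha\,\omega=\big(\beta B^*D^2-\tfrac1{18}B^*uL_2B\big)\theta,\qquad
2\alpha\,\omega=\big(\beta B^*D^2+\tfrac29B^*uL_3B\big)\theta .$$

For a model take a subalgebra $\fs_0\simeq sl_2$ of $sl_3$, and normalize the form of $sl_3$ by
$(e,f)=1$ on $\fs_0$. Let $\g=sl_3\oplus\fs_0$, with the opposite form on the second summand. Let
$\fs$ be the diagonal and $\fs^\circ$ the second summand. For $k=4$ take $\fs_0$ principal and $v$ a
lowest root vector. For $k=1$ take $\fs_0$ generated by $E_{12},E_{21}$, and $v$ a multiple of
$E_{23}+E_{31}$. In both cases $\beta=\alpha$, and rescaling $v$ gives every $\alpha\neq0$. Hence
(viii) and (ix) consist of Hamiltonian operators.
\end{example}

We now go in the opposite direction.

\begin{proposition}\label{construction}
Any bounded Hamiltonian operator is realized by a pair $(\g,A)$ with $A=U(x,u)\,a(x)$, where $U$ is
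a scalar function and $U_{uu}/U_u=\gamma/h_N$. The spans $F_k$ of $A_u,\dots,\nabla^{k-1}A_u$
satisfy
\begin{equation}\label{flag}
F_k^\perp=F_{N-k},\qquad[F_i,F_j]\subset F_{i+j}.
\end{equation}
\end{proposition}
\pf Put $\omega_k=D^kH\theta=Xu^{(k)}$, so that $X\omega_k=0$. The algebra $\cP$ is freely
generated over $\V$ by ${\cal T}=\oplus_{i<N}\V\theta_i$ and the $\omega_k$. This gives it a
bigrading. The element $X\theta_i$ is a combination of monomials $\theta_p\theta_q$ with
$p+q\leq N+i$. For $i<N$ it therefore has no component of bidegree $(0,2)$. The components of
bidegree $(1,1)$ define a connection on ${\cal T}$ along the variables $u^{(k)}$, which is flat
because $X^2=0$. Choose a horizontal basis of ${\cal T}$ and view it as a vector $\vt$. Then
$X\vt=-\frac12[\vt,\vt]$ for a skew-symmetric bracket on $\g=\C^N$. By $X^2=0$, this is a Lie
bracket depending only on $x$.

Write $D\vt=R\vt+\alpha\omega$, with a matrix $R$ and a vector $\alpha$. The three components of
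$XD\vt=DX\vt$ say that $(X\alpha)\omega=0$, that $XR=-\omega\ad\alpha$, and that $D-R$ is a
derivation of the bracket. So $\alpha$ and $R$ depend only on $x,u$, and $R_u=-\ad\alpha$. Changing
the basis by a matrix depending on $x$, we make $R(x,u_0)=0$ for a constant $u_0$. Then the bracket
is constant, and $\nabla\vt=A_u\omega$ with $A=\int_{u_0}^u\alpha\,{\rm d}u$.

Since $H$ is skew-adjoint, $2\theta\cdot H\theta$ (with commuting $\theta_k$) is the derivative of
an element of $S^2{\cal T}$. Its matrix in the basis $\theta_i$ is anti-triangular with
anti-diagonal entries $\pm h_N$. Write this element as $(\vt,\vt)$, for a non-degenerate
$\V$-valued form on $\g$. Comparing components, we see that the form is $\nabla$-parallel and that
$\theta=(A_u,\vt)$. The proof of (\ref{gram}) now applies, so the $\nabla^kA_u$ span $\V\otimes\g$.
Moreover,
\begin{equation}\label{Xtheta}
X\theta=\frac{\gamma}{h_N}\,\omega\theta-\frac12(A_u,[\vt,\vt]).
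\end{equation}
By (\ref{jacobi}), $\omega(A_u,[\vt,\vt])=D\Xi$ for a cubic $\Xi\in\cP$. If $\omega_k$ were the
highest $\omega$ in $\Xi$, then $D\Xi$ would contain $\omega_{k+1}$. So $\Xi$ is an alternating
$3$-form on $\g$. It is $\nabla$-parallel, and its contraction with $\xi=A_u$ is $(\xi,[\vt,\vt])$.
Applying $\nabla$, we get the same for all $\xi$. Hence the bilinear form is invariant. Being
parallel, it is then constant. Thus $(\g,A)$ realizes $H$. Now (\ref{Xtheta}) gives
$A_{uu}=(\gamma/h_N)A_u$, so $A$ has the required form.

The first part of (\ref{flag}) follows from (\ref{gram}). Modulo the $\omega$'s we have
$\theta_p\equiv(\nabla^pA_u,\vt)$ and $X\theta_k\equiv-\frac12(\nabla^kA_u,[\vt,\vt])$. The linear
form $\theta_p$ vanishes on $F_i$ for $p<N-i$, and $X\theta_k$ involves only $\theta_p\theta_q$
with $p+q\leq N+k$. Hence $(\nabla^kA_u,[F_i,F_j])=0$ for $k<N-i-j$. \epf

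\begin{definition}
Let $\g$ be a quadratic Lie algebra of dimension $N=2n+1\geq5$ and $E\subset\g$ a plane. Let $F_k$
be the span of the commutators of length less than $k$ of elements of $E$, so that $F_2=E$. We call
$(\g,E)$ a good pair if for $2\leq k\leq N-2$:
\begin{itemize}
\item[G1)] $\dim F_k=k$;
\item[G2)] $F_k^\perp=F_{N-k}$.
\end{itemize}
\end{definition}

For a good pair, apply Theorem \ref{vergne} to the graded Lie algebra associated to the filtration
by length, truncated at the even degree $N-3$. We get a basis $a,b$ of $E$ such that
$[b,F_k]\subset F_k$ for $3\leq k\leq N-3$. (For $N=5$ any basis will do.) Put $e_1=b$ and
$e_{k+1}=[a,e_k]$. Then $F_k=\la a,e_1,\dots,e_{k-1}\ra$ for $k\leq N-2$. By G2) we may rescale $b$
so that $(e_2,e_{N-3})=1$. We call such a basis {\em adapted}.

\begin{lemma}\label{hess}
For an adapted basis, $(\g,u(a+xb))$ realizes a bounded operator $H(\g,a,b)$, whose coefficients
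are polynomials in $x,u^{\pm1},u',u'',\dots$. Its part of weight $N$ is $H^{(N)}$, and so is its
part of lowest total degree in $u,u',\dots$. If we set $u'=u''=\dots=0$ and replace $D$ by $u\zeta$,
then
\begin{equation}\label{chi}
\lim_{u\to\infty}u^{-3}H(\g,a,b)=\chi(\zeta,x):=\det(\zeta-\ad(a+xb)).
\end{equation}
\end{lemma}
\pf Let $\xi_1,\dots,\xi_N$ be the basis
$a(x),e_1,\dots,e_{N-3},[a(x),e_{N-3}],[b,e_{N-3}]$. Its first $N-1$ elements span $a(x)^\perp$, and
$(\xi_N,a(x))=1$. Put $\wh\xi_{N+1}=\omega$. Then (\ref{hat}) reads
$$D\wh\xi_k=t_k\wh\xi_{k+1}+u\sum_{j\leq k}m_{kj}(x)\wh\xi_j,\qquad
(t_1,\dots,t_N)=(1,u,\dots,u,1,1),$$
with polynomials $m_{kj}$. Solve these equations successively, starting from $\wh\xi_1=\theta$.
Omitting the $m_{kj}$ gives $H^{(N)}$, and each occurrence of an $m_{kj}$ lowers the weight and
raises the degree. For constant $u$ the result is $u^{3-N}$ times the determinant of the system,
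with ordered factors. Reordering the factors does not affect the limit (\ref{chi}). \epf

\begin{proposition}\label{trichotomy}
Let $H$ be a bounded Hamiltonian operator of order $N\geq3$, and take as the dependent variable $u$
the function $U$ of Proposition \ref{construction}. Then one of the following holds:
\begin{itemize}
\item[a)] $H$ is quasiconstant;
\item[b)] $N=3$ and $H=H_0+2guD+(gu)'$, where $H_0$ is quasiconstant and $g=g(x)\neq0$;
\item[c)] $N\geq5$, and a transformation $y=\varphi(x)$, $v=s(x)(u-u_1(x))/\varphi'(x)$ takes $H$ to
an operator $H(\g,a,b)$.
\end{itemize}
\end{proposition}
\pf We have $\nabla=D+u\ad a(x)$. By (\ref{flag}), both $\ad a(x)$ and $D$ map $F_k$ to $F_{k+1}$.
By induction, $F_k$ is spanned by vectors depending only on $x$. Let $\K$ be the field of
meromorphic functions of $x$, and let $\partial=\partial_x+u_0\ad a(x)$ for a generic constant
$u_0$. By (\ref{gram}) the vectors $a_k=\partial^{k-1}a(x)$ form a basis compatible with the flag.
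The derivation $\partial$ acts $\K$-linearly on $\oplus F_k/F_{k-1}$. Adjoining it in degree $1$,
we are in the situation of Theorem \ref{vergne} with $m=N$. So a non-zero $\K$-linear combination
$Y$ of $\partial_x$ and $\ad a(x)$ preserves $F_2,\dots,F_{N-2}$.

If $N=3$, invariance of the form gives $[a_1,a_2]\in F_1$ and $[a_1,a_3]\in F_2$. Then (\ref{gram})
and the relation $\sum h_j\nabla^ja(x)=0$ show that $h_3$ depends only on $x$, and that $h_1$ is an
affine function of $u$ with coefficients in $\K$. By skew-adjointness, a) or b) holds.

Let $N\geq5$ and $Y=\ad a(x)$. Then $Y$ preserves also $F_1$ and $F_{N-1}=F_1^\perp$. Applying
$\partial$, we get $[F_i,F_j]\subset F_{i+j-1}$. If $\g$ is not abelian, take the largest $r\geq1$
such that $[F_i,F_j]\subset F_{i+j-r}$ for all $i,j$. The associated graded Lie algebra is not
abelian, contrary to Lemma \ref{abelian}. So $\g$ is abelian, and a) holds.

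Otherwise we may take $Y=\partial_x+u_1(x)\ad a(x)$. After a gauge transformation $Y=\partial_x$ and
$A=(u-u_1)a(x)$. The spaces $F_2,\dots,F_{N-2}$ are now constant, and $E=F_2$ is spanned by the
values of $a(x)$. Hence $F_{k+1}=F_k+[E,F_k]$ for $2\leq k\leq N-3$, and $(\g,E)$ is a good pair.
Writing $a(x)=s(x)(a+\varphi(x)b)$ in an adapted basis, we get c). \epf

\section{Reduction to bounded operators}\label{sec:bounded}
\begin{proposition}\label{leading}
If a Hamiltonian operator $H$ is not bounded, then $h_N=(\alpha u^{(s)}+\beta)^{3-N-2s}$, where
$s\in\{1,2\}$, $N+2s\geq5$, and $\alpha\neq0$ and $\beta$ are functions of $x,\dots,u^{(s-1)}$.
\end{proposition}
\pf The numbers $\Delta$ for which $H$ is $\Delta$-bounded form a closed half-line. Let $\Delta>0$ be
the least of them, and put $s=\lceil\Delta\rceil$ and $v=u^{(s)}$. The derivation
$\bar D=\sum_{k\geq s}u^{(k+1)}\partial/\partial u^{(k)}$ raises the weight by $1$, and $D-\bar D$
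raises it by less. Let $\bar H\theta$ be the part of $H\theta$ of weight $N$, and regard
$x,\dots,u^{(s-1)}$ as parameters. Take the parts of top weight in $H^*=-H$ and in the variational
derivative of (\ref{jacobi}) with respect to $\theta$. They show that $\bar H$ is Hamiltonian, with
$\bar D$ in place of $D$.

Hence $K=\bar D^s\bar H\bar D^s$ is a bounded Hamiltonian operator in the variable $v$, of order
$N'=N+2s$. Its element $\mu$ involves only $\theta_s,\theta_{s+1},\dots$, so $\gamma=0$. Therefore
Proposition \ref{trichotomy} applies to $K$ in the variable $v$. Case b) is impossible, since
$K(1)=0$. In case c), the part of $K$ of weight $N'$ is $H^{(N')}$, up to a factor and a shift of
$v$. It contains a term with $v^{(N'-2)}\bar D^2$, so $s\leq2$, and $h_N$ has the stated form.

It remains to exclude case a), in which $\bar H=h_N\bar D^N$ and $h_N$ does not depend on $v$. All
other terms of $H\theta$ then have weight less than $N$. If $H$ is polynomial in $v$, we can
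decrease $\Delta$, a contradiction. This settles the case $\Delta<s$. For $\Delta=s$ we show that
$H$ is again polynomial in $v$.

Let $H_i\theta$ be the part of $H\theta$ of weight $N-i$, and let $\sigma_i$ be the part of
$X\theta$ of weight $N+s-i$. We have $\sigma_0=0$. Let $i\geq1$, and suppose that $H_j$ and
$\sigma_j$ are polynomial in $v$ for $j<i$. The part of weight $2(N+s)-i$ of $X^2\theta=0$ shows that
$$h_N\sum_{k\geq s}\theta_{N+k}\frac{\partial\sigma_i}{\partial u^{(k)}}$$
is polynomial in $v$. Since $\sigma_i$ contains no $\theta_j$ with $j\geq N+s$, it follows that
$\partial_v\sigma_i$, and hence $\sigma_i$, is polynomial in $v$. Now $\partial_v$ commutes with
$\bar D$. So for large $l$ the operator $Z=\partial_v^lH_i$ is skew-adjoint with respect to
$\bar D$, and (\ref{X}) gives $\bar D^s\frac{\delta}{\delta v}(\theta Z\theta)=0$. Therefore
$\theta(\partial_vZ)\theta$ lies in the image of $\bar D$, that is, $\partial_vZ=0$. This completes
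the induction. \epf

\begin{corollary}\label{allbounded}
Any pencil of order $N$ is taken by a contact transformation to a pencil whose members of order $N$
are bounded.
\end{corollary}
\pf Suppose that $h_N$ depends on $u''$ for some member, hence for a generic one. By Proposition
\ref{leading} it then has a single pole, $u''=F(x,u,u')$. This pole is the same for all generic
members, since otherwise a linear combination would have two poles. Two independent first integrals
$y,v$ of the equation $u''=F$ define a contact transformation, for which $y'=y_{u'}(u''-F)$. By
(\ref{lead}), it makes $h_N$ independent of $u''$ for all members.

If $h_N$ now depends on $u'$, we find in the same way a common pole $u'=F(x,u)$. We remove it by a
point transformation in which $y$ is a first integral of $u'=F$. After that $h_N=h_N(x,u)$, and
Proposition \ref{leading} applies. \epf

\section{Classification of good pairs}
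In this section $(\g,E)$ is a good pair with an adapted basis, and $H=H(\g,a,b)$. We need only
necessary conditions. Put $\phi(\xi,\xi',\xi'')=([\xi,\xi'],\xi'')$. Since $\ad a$ is
skew-symmetric, $(a,e_k)=0$ for all $k$, and $(e_i,e_j)=\pm(e_1,e_{i+j-1})$. The latter number is
zero if $i+j$ is odd or less than $2n$, and it is $\pm1$ if $i+j=2n$. Moreover,
$([b,e_{N-3}],a)=1$. Hence $a,e_1,\dots,e_{N-2},[b,e_{N-3}]$ is a basis of $\g$.

\subsection{The cases $N=5$ and $N=7$}
\begin{proposition}\label{small}
For some $c$ of degree at most $2$, we have $H=T_1$ if $N=5$, and $H=T_2+p_1T_1+p_0T_0$ if $N=7$.
\end{proposition}
\pf We check the hypotheses of Example \ref{exA}. Let $N=5$ and $y=[a,b]$, so that
$y^\perp=E\oplus[E,y]$. Let $\xi,\xi'\in E$ satisfy $[\xi,\xi']=y$. By invariance, $[\xi,[\xi,y]]$ is
orthogonal to $\xi$, $\xi'$ and $[\xi,y]$. Expanding $(\ad y)^2[\xi,\xi']=0$ and pairing with $\xi$,
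we get $(\xi,[[\xi,y],[\xi',y]])=0$, so it is also orthogonal to $[\xi',y]$. Therefore
$[a(x),[a(x),y]]=c(x)y$. Since $[a,[b,y]]=[b,[a,y]]$, relations (\ref{relA}) hold with $m=1$ and
$y_1=0$.

Let $N=7$, and write $\phi_{ijk}=\phi(e_i,e_j,e_k)$. Invariance under $\ad a$ gives
\begin{equation}\label{inv}
\phi_{i+1,j,k}+\phi_{i,j+1,k}+\phi_{i,j,k+1}=0 .
\end{equation}
In particular $\phi_{124}=0$. Since $[b,e_2]\in F_3$, this means $[b,e_2]=\alpha a+\beta b$. Put
$w=[b,e_4]$ and $y=[e_2,e_4]=[a,[e_2,e_3]]$. The Jacobi identity gives
$$[b,e_3]=\beta e_2,\quad w=\beta e_3-[e_2,e_3],\quad[b,w]=-\alpha e_4,\quad[a,w]=\beta e_4-y,
\quad[b,e_5]=\beta e_4-2y .$$
Hence $\phi_{135}=\phi_{137}=0$. Formula (\ref{inv}) for the triples $134$, $145$, $136$, $235$ then
gives $\phi_{234}=\phi_{245}=\phi_{146}=\phi_{236}=0$. So $y$ is orthogonal to $e_1,\dots,e_5$. By
invariance it is orthogonal to $a$ and to $[e_2,e_3]$, hence to $w$. Therefore $y=0$. Finally, $e_2$,
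$e_4$ and $e_6$ are orthogonal to $a,e_1,e_3,e_5,w$, so $e_6\in\la e_2,e_4\ra$. Thus Example
\ref{exA} applies with $m=2$, $y_j=e_{2j+2}$ and $c=2\beta x-\alpha x^2$. \epf

\subsection{The case $N\geq9$}
The space $W=\la e_1,\dots,e_{2n-1}\ra$ is non-degenerate. Let $a^*$ be the isotropic vector of
$W^\perp$ with $(a,a^*)=1$. We call {\em extra} the values of $\phi$ on the triples of basis vectors
$(e_i,e_j,e_k)$, $(e_i,e_j,a^*)$ and $(a,e_i,a^*)$.

\begin{lemma}\label{typezero}
If all extra values vanish, then $H$ lies in the space (ii).
\end{lemma}
\pf In this case $a^*$ is central, $[b,e_j]=(e_2,e_j)a^*$, and $e_{2n}=\sum_{i<2n}p_ie_i$. Only even
$i$ occur, because the $e_i$ of different parities are orthogonal. Put
$\eta_j=\wh e_j-x(e_1,e_j)\wh{a^*}$. Then (\ref{hat}) gives $D\wh{a^*}=\omega$, $\eta_1=D\theta$ and
$D\eta_j=u\eta_{j+1}-(e_1,e_j)\wh{a^*}$. Hence $H=H^{(N)}-\sum p_iH^{(i+2)}$. \epf

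From now on some extra value is non-zero. For a real number $r$ give $a$, $e_i$, $a^*$ the degrees
$1$, $i-r$, $2n-1-2r$. The bilinear form, and $\phi$ on the triples $(a,e_i,e_j)$, vanish in total
degrees below $2n-2r$. The three kinds of extra triples have total degree at least $2n-2r$ if and
only if, respectively,
$$r\leq i+j+k-2n,\qquad 2r\leq i+j-1,\qquad r\leq i .$$
Let $r$ be the largest number for which this holds for all non-zero extra values. By G2),
$\phi(e_i,e_j,e_k)=0$ for $i+j+k\leq2n$, so $r\geq1$. The spans $G_j$ of the basis vectors of degree
at most $j$ satisfy $[G_i,G_j]\subset G_{i+j}$. The associated graded Lie algebra $\bar\g$ is
quadratic and is generated by $a,b$. By the choice of $r$, it has a non-zero extra value.

\begin{lemma}\label{onetwo}
We have $r=1$ or $r=2$, and $\ad e_r$ is not nilpotent.
\end{lemma}
\pf We compute in $\bar\g$. Suppose that it is nilpotent. Its center $[\bar\g,\bar\g]^\perp$ has
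dimension $2$, and the quotient by the center has class at most $N-3$. So all commutators of length
$2n$ vanish. Hence $\phi(e_i,e_j,e_k)=\pm(e_1,(\ad a)^{i-1}[e_j,e_k])=0$ also for $i+j+k>2n$. The
commutator $[b,e_{2n-2}]$ is central, hence isotropic, and it is orthogonal to $W$. So it equals
$a^*$, and all extra values vanish, a contradiction. Thus $\bar\g$ is not nilpotent.

Suppose that $r\neq1,2$. By degrees, the Killing form $\kappa$ vanishes on $E$. Then
$\kappa(a,\cdot)$ vanishes on $a$ and on all $e_k$, so $\kappa(a,\cdot)=t(a,\cdot)$ for some $t$. The
kernel of $\kappa-t(\cdot,\cdot)$ contains the ideal generated by $a$, which together with $b$ spans
$\bar\g$. Since $b$ is isotropic for both forms, $\kappa=t(\cdot,\cdot)$. If $t\neq0$, then $r=n$ and
$\bar\g$ is semisimple. Its degree zero part $\C e_n$ contains a Cartan subalgebra, so $N=3$, which
is false. If $t=0$, then $\bar\g$ is solvable and is generated by $\ad$-nilpotent elements. Hence it
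is nilpotent, which is false too.

So $r\in\{1,2\}$. The degree zero part is then $\C e_r$, and the last claim follows from J1). \epf

In the next two propositions we write $a+xb=e+v+\ell(x)b_0$. Here $b_0$ is a multiple of $b$, and
$\ell$ is a non-constant affine function. The affine change $y=\ell(x)$, with $u$ divided by
$\ell'$, preserves $d$ and reduces us to $\ell=x$. Two alternatives will occur for both values of $r$:
\begin{itemize}
\item[R)] $H$ is determined by $N$, $r$ and $\ell$.
\item[S)] $\g$ has a simple direct summand $\fq$ of type $B_2$ or $G_2$. The element $e$ is
$\ad$-nilpotent and projects to the standard principal nilpotent of $\fq$, and $v$ is $t$ times a
fixed lowest root vector of $\fq$. The operator $H$ is determined by $N$, $r$, $\ell$ and $t$.
\end{itemize}
To verify either of them it suffices to determine the bilinear form up to a factor, since the factor
is fixed by $(e_2,e_{N-3})=1$.

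\begin{proposition}\label{rone}
Let $r=1$. Then $a+xb=e+v+\ell b_0$, where $[b_0,e]=e$, $[b_0,v]=(2-n)v$, and the eigenvalues of
$\ad b_0$ are integers including $\pm1,\pm2$. If $N=9$ and $\ell=x$, then $H$ lies in (vii). If
$N>9$, then R) or S) holds.
\end{proposition}
\pf Put $m=n-2\geq2$. We have $G_0=\C b$ and $G_j=F_{j+2}$ for $1\leq j\leq2m$. Apply Theorem
\ref{vergne} to $\oplus_{j=1}^{2m}G_j/G_{j-1}$. The line $\C Y$ is the centralizer in degree $1$ of
the degree $2$ part, so it is stable under $\ad b$. Let $\nu$ and $\rho$ be the eigenvalues of $\ad b$
on this line and on the quotient of $G_1/G_0$ by it. The eigenvalue in degree $j\geq2$ is
$\nu+(j-1)\rho$. It is zero for $j=m+1$, because the form is non-degenerate on $F_{n+1}/F_n$. So
$\nu=-m\rho$. The eigenvalues on $\g/F_{N-3}\simeq F_3^*$ are $0,-\rho,-\nu$. By Lemma \ref{onetwo},
$\rho\neq0$. For $b_0=b/\rho$, the eigenvalues of $\ad b_0$ are $-m,\dots,m$ together with
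$1,0,0,-1$.

Since $a,b,[a,b]$ span $F_3$, we have $a\in e+v+\C b$ for eigenvectors $e,v$ of weights $1,-m$. Put
$v_j=(\ad e)^jv$. Then $v_{2m+1}=0$, and $v_m$ spans $F_{n+1}/F_n$. So $V=\la v_0,\dots,v_{2m}\ra$ is
non-degenerate. The space $\ft=V^\perp$ contains $b_0$ and $e$ and is stable under them. Complete
these two vectors by dual isotropic vectors $b^*,e^*\in\ft$ of weights $0,-1$. By invariance, for some
$\tau$,
$$[b_0,b^*]=0,\qquad[b^*,e]=\tau e,\qquad[e,e^*]=b^*+\tau b_0 .$$
Invariance of $\phi$ under $\ad e$ now gives $\phi(b^*,e^*,v_{m+1})=0$, whence $[b^*,e^*]=-\tau e^*$.
Thus $\ft$ is a subalgebra and $[\ft,V]\subset V$. The element $z=b^*-\tau b_0$ is central in $\ft$.
It acts on $V$ by a scalar, which is zero by invariance. So $z$ is central in $\g$.

If $\tau\neq0$, then $\g=\C z\oplus\fq$, where $\fq=\la e,[e,e^*],e^*\ra\oplus V$. By invariance
$[V,V]\neq0$, so Lemma \ref{ranktwo} applies. The central component of $b_0$ is fixed, up to
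isomorphism, by $(b_0,b_0)=0$. For $N>9$ this is S).

If $\tau=0$, then $\ad e^*$ commutes with $\ad e$ on $V$ and kills $v$, so it kills $V$. Hence
$I=\la b^*,e^*\ra$ is an isotropic ideal, and $I^\perp/I\simeq V$ is abelian by Lemma \ref{abelian}.
All values of $\phi$ are now determined by the number $(v_0,v_{2m})$. Changing this number amounts to
rescaling the form. This is R).

For $N=9$ we have $[V,V]\subset\ft$ in both cases, so the hypotheses of Example \ref{exB} hold. \epf

\begin{proposition}\label{rtwo}
Let $r=2$. Then $a+xb=e+v+\ell f$, where $e,h,f$ is an $sl_2$-triple spanning a subalgebra $\fs$, and
$v$ is a lowest weight vector of weight $-k$. If $N=9$, then $H\in T_3+\la T_0,T_1,T_2\ra$ with
$c=4\ell$. If $N\geq11$, then $k\neq0,2$, and $v$ commutes with a submodule $\fs^\circ\simeq\fs$
different from $\fs$. If $N=11$ and $\ell=x$, then $H$ lies in (viii) or (ix). If $N>11$, then R) or
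S) holds.
\end{proposition}
\pf We have $G_{-1}=\C b$, $G_0=\la b,e_2\ra$ and $G_j=F_{j+3}$ for $1\leq j\leq N-7$. By Lemma
\ref{onetwo} and J2), $[e_2,b]$ is a non-zero multiple of $b$. Choose $f\in\C b$ such that $h=[a,f]$
satisfies $[h,f]=-2f\neq0$. By J3), $\ad h$ is semisimple. The component $e$ of $a$ of weight $2$
completes $h,f$ to a triple in $G_1$. The kernel of $\ad f$ in $G_1$ is $2$-dimensional, is stable
under $\ad h$, and contains $f$ and $a-e$. This gives $v$. It is non-zero, since $\dim F_4=4$.

Put $v_j=(\ad e)^jv\in G_{j+1}$ and $V=\la v_0,\dots,v_k\ra$. The space $F_4=\fs\oplus\C v$ is
isotropic, so $\fs\oplus V\subset\fs^\perp$ and $k\leq N-7$.

{\em Suppose that $k<N-7$.} Then $F_{k+4}=\fs\oplus V$. This space contains $[v,v_j]$ for $j<k$, so
by G1) it does not contain $y=[v,v_k]$. Modulo $F_{k+4}$, the vector $y$ has weight $0$, is killed by
$f$, and generates the $\fs$-module $[V,V]$. So $[p,q]\equiv\la p,q\ra y$ for a non-zero invariant
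skew-symmetric form on $V$. Hence $k$ is odd, and $F_{k+5}=F_{k+4}+\C y$ is an $\fs$-module. The
space $F_3=F_{N-3}^\perp$ is not an $\fs$-module, since it contains $f$ and differs from $\fs$.
Therefore $k\leq N-10$. By G1) again, $[v,y]\notin F_{k+5}$.

If $k\geq3$, choose $p,q\in V$ with $\la p,q\ra=1$ and $\la v,p\ra=\la v,q\ra=0$. Then modulo
$F_{k+5}$ we have $[v,y]\equiv[[v,p],q]+[p,[v,q]]\equiv0$, a contradiction. So $k=1$, $N\geq11$, and
$y$ is $\fs$-invariant. Put $w_j=[y,v_j]$, $V'=\la w_0,w_1\ra$ and $f_1=[v,w_0]$. The expression
$[p,[y,q]]$ is symmetric in $p,q\in V$, so $f_1$ generates the $\fs$-module $[V,V']$. We have
$F_8=F_6+\la w_0,w_1+f_1\ra$. If $N\geq13$, then $F_8=G_5$ is stable under $\ad h$. It then equals
$F_6\oplus V'$ and contains $[V,V']$. So it is stable under $E$, contrary to G1).

Thus $N=11$. Now $F_5$ is isotropic and $(f_1,e)=(w_0,v_1)=(y,y)\neq0$. Hence
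$\g=F_6\oplus V'\oplus[V,V']$, with $[V,V']\simeq\fs$. The bracket of $[V,V']$ with $V$ lies in
$V\oplus V'$ by weights. It is orthogonal to $V$, because $[V,V]=\C y$. So it lies in $V$, and
$[V,V']$ acts on $V$ by a multiple of the action of $\fs$. This gives $\fs^\circ$ as in Example
\ref{exC} with $k=1$, and we obtain (ix).

{\em Suppose that $k=N-7$.} Then $\g\simeq\fs\oplus V\oplus\fs$ as an $\fs$-module.

If $N=9$, then $\g=\fs\otimes R$ with bracket $[\xi\otimes p,\xi'\otimes q]=[\xi,\xi']\otimes pq$. Here
$R$ is a unital commutative algebra of dimension $3$, which is associative by the Jacobi identity. We
have $v=f\otimes\tau$ for some $\tau\in R$. The elements $y_j=e_{2j+2}$ are proportional to
$h\otimes(\tau+\ell(0))^j$. They satisfy the hypotheses of Example \ref{exA} with $m=3$ and
$c=4(\ell-\ell(0))$.

If $N\geq11$, then $\ft=V^\perp$ is the sum of the adjoint submodules. It is a subalgebra, since
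$\Lambda^2\fs\simeq\fs$, and so $[\ft,V]\subset V$. The adjoint module occurs once in
${\rm End}\,V$. Hence the centralizer $\fs^\circ$ of $V$ in $\ft$ is a complement to $\fs$ and is an
ideal of $\g$. For $N=11$ we have $[V,V]\subset\ft$, since $V$ does not occur in $\Lambda^2V$. So
Example \ref{exC} with $k=4$ gives (viii).

Let $N>11$. If $[V,V]\subset\fs^\circ$, then $[V,V]=\fs^\circ$ by invariance, so $\fs^\circ$ is abelian
and isotropic. As in Proposition \ref{rone}, we get R). Otherwise $\fq=\g/\fs^\circ$ is simple by Lemma
\ref{ranktwo}. The ideal $(\fs^\circ)^\perp\simeq\fq^*$ is an irreducible $\g$-module, so it is a
complement to $\fs^\circ$. Thus $\g=\fq\oplus sl_2$, with $\fs$ embedded diagonally. The isotropy of
$\fs$ determines the form up to a factor, and we get S). \epf

\section{The classification theorem}
Fix a pencil of order $N$ as in Corollary \ref{allbounded}. For each member write $h$ for the
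coefficient of $D^N$, and $\gamma$ for the coefficient of $\theta_N\theta$ in $X\theta$. We first show
that the changes of variables in Proposition \ref{trichotomy} can be made for all members at once.

\begin{remark}\label{indicial}\em
Let $h\partial^N+\frac N2h'\partial^{N-1}+\dots$ be an ordinary differential operator with holomorphic
coefficients, and let $h$ have a simple zero at $t=0$. If the operator kills $t^\sigma$ times a
non-vanishing holomorphic function, then the indicial equation gives
$\sigma\in\{0,1,\dots,N-2,\frac N2-1\}$.
\end{remark}

\begin{lemma}\label{commonu}
Let $N\geq3$. After a change $u\mapsto U(x,u)$ we have $\gamma=0$ for all members. Moreover, either
$h=h(x)$ for all members, or $N\geq5$ and $h=h(x)u^{3-N}$ for all members.
\end{lemma}
\pf Take a member of order $N$ and put $\varepsilon=h_u+2\gamma$. Its leading coefficient in the
variable $U$ of Proposition \ref{construction} is $hU_u^2$. In cases a), b) of Proposition
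\ref{trichotomy} this depends only on $x$, so $\varepsilon=0$. In case c), after a shift of $U$, it is
$U^{3-N}$ times a function of $x$. Then
\begin{equation}\label{eps}
\varepsilon=(3-N)\,h\,U_u/U,\qquad\mbox{whence}\qquad
h\varepsilon_u=\varepsilon\Big(h_u+\gamma+\frac{\varepsilon}{N-3}\Big).
\end{equation}
In all cases the part of weight $N$, written in the variable $U$, kills $1$. So in the variable $u$ it
kills $U_u=\exp\int(\gamma/h)\,{\rm d}u$, with $x$ regarded as a parameter. Putting $u'=1$ and
$u''=\dots=0$ in this part, we get an ordinary differential operator in $u$ of the form considered in
Remark \ref{indicial}.

Suppose that the ratio of the coefficients $h$ of two members depends on $u$. Then for some member $h$
has a simple zero as a function of $u$. By $\varepsilon=0$ or by (\ref{eps}), the residue of $\gamma/h$
at this zero is $-\frac12$ or $-\frac{N-2}{N-1}$. This contradicts Remark \ref{indicial}.

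So we can choose the variable $u$ in such a way that no $h$ depends on it. If $\gamma=0$ for all
members, we are done. Otherwise (\ref{eps}) gives $\gamma=-\frac{N-3}{N-1}\,h/(u-u_1(x))$ for a generic
member. By linearity the pole $u_1$ is common to all of them, and $U=(u-u_1)^{2/(N-1)}$ is the required
variable. \epf

\begin{lemma}\label{commonx}
In the second case of Lemma \ref{commonu}, after a point transformation the pencil has a basis $H,K$
such that $H+\lambda K=H(\g_\lambda,a_\lambda,b_\lambda)$ for all $\lambda\in\C$.
\end{lemma}
\pf Each member of order $N$ is realized by $u\,s(x)(a+\varphi(x)b)$, for some good pair with an adapted
basis. Let $Q=D^2+pD+q$ be the operator with kernel $\la s,s\varphi\ra$, and let $w=s^2\varphi'$, so
that $p=-w'/w$. By Lemma \ref{hess}, the part of this member of degree $3-N$ in $u,u',\dots$ is
\begin{equation}\label{low}
Q^*\,\frac sw\,\Big(\frac1{su}D\Big)^{N-4}\frac1{uw}\,Q .
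\end{equation}
Thus $h(x)=s^{5-N}w^{-2}$, and the coefficient of $u^{(N-2)}$ in (\ref{low}) is $-h(x)u^{2-N}Q$. Hence
$h=h(x)$, $hp$ and $hq$ are holomorphic and depend linearly on the member. With $g=s'/s$ we have
\begin{equation}\label{riccati}
h'/h=(5-N)g+2p,\qquad g'+g^2+pg+q=0 .
\end{equation}

Suppose that the functions $h$ are not all proportional. Then one of them has a simple zero $x_0$. At
this point $Q$ has a regular singularity with exponents $0$ and $\sigma=1-{\rm Res}\,p$. For $N\geq7$,
(\ref{riccati}) shows that $g$ has at most a simple pole at $x_0$, with residue $0$ or $\sigma$. Taking
residues in the first equation, we get $\sigma=\frac12$ or $\sigma=\frac1{N-3}$, for every $N\geq5$. So
$Q$, and with it the operator (\ref{low}) at $u=1$, has a solution with exponent strictly between $0$
and $1$. This contradicts Remark \ref{indicial}.

Hence the pencil has a basis $H,K$ with $K$ of order less than $N$. All $H+\lambda K$ have the same $h$,
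and their coefficients $p$, $q$ are affine in $\lambda$, with slopes $p_1$, $q_1$. If $N\geq7$, then $g$
has slope $2p_1/(N-5)$, and the coefficient of $\lambda^2$ in the second equation of (\ref{riccati})
gives $p_1=0$. So $g$, $p$, $q$ do not depend on $\lambda$. If $N=5$, then $w^2=1/h$ and $p$ do not
depend on $\lambda$, and the coefficient of $\lambda^2$ in (\ref{low}) gives $q_1=0$.

Now change variables so that $s=1$ and $\varphi=x$ for $H$. Then $Q=D^2$ and $h=1$ for all $\lambda$,
and $s$ is constant if $N\geq7$. So each curve $s(a+\varphi b)$ has the form $a_\lambda+xb_\lambda$,
with an adapted basis. \epf

\noindent{\bf Proof of Theorem \ref{main}.}
The operators in (i) are clearly Hamiltonian. For (ii) this is proved in \cite{DKW}, for (iii) it is
classical \cite{Ma}, \cite{GD}, and for the other spaces it was shown in Examples \ref{exA}--\ref{exC}.
Conversely, take a pencil of order $N$, normalized by Corollary \ref{allbounded} and, for $N\geq3$, by
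Lemma \ref{commonu}.

{\em Let $N=1$.} Each member is $hD+\frac12h'$ with $h=h(x,u)$. Take the ratio of two such coefficients
as $y$, and choose $v$ so that $J^2h=1$ for the denominator. By (\ref{lead}) we land in (i).

{\em Let $N=3$.} Each member is $H_0+2guD+(gu)'$, where $H_0$ is quasiconstant and $g=g(x)$. If all $g$
vanish, we are in (i), so suppose not. We have $X\theta=g\theta\theta_1$, and (\ref{jacobi}) reads
$gh'=2g'h$. So for a generic member $h$ is a non-zero multiple of $g^2$. If the functions $g$ spanned a
plane, the functions $h$ would span a space of dimension $3$, which is impossible. Hence all $g$ are
proportional, and dividing $u$ by one of them we make them constant. Put $L(w)=2wD+w'$. The pencil now
has a basis
$$\alpha D^3+L(u+g_1(x)),\qquad\beta D^3+L(g_2(x)),\qquad\alpha,\beta\in\C .$$
The transformations $y=\varphi(x)$, $v=u/\varphi'^2$ preserve this form. They act on $g_2$ as on a
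projective connection if $\beta\neq0$, and as on a quadratic differential if $\beta=0$. So we can make
$g_2$ constant. A shift of $u$ then removes $g_1$, and we land in (iii).

{\em Let $N\geq5$.} In the first case of Lemma \ref{commonu} we are in (i), by Proposition
\ref{trichotomy}. In the second case we use Lemma \ref{commonx}. By (\ref{chi}), the characteristic
polynomial $\chi_\lambda$ of $\ad(a_\lambda+xb_\lambda)$ is an affine function of $\lambda$. We let
$\lambda$ run over an infinite set on which the same case of Section 5 occurs. It suffices to put two
members into one space of the list. If $N=5$, we are in (iv) by Proposition \ref{small}. In the case of
Lemma \ref{typezero} we are in (ii).

Let $N=7$, or let $N=9$ and $r=2$. Then $H+\lambda K=\sum_{j\leq m}p_jT_j$, where $m=2$ or $3$, and
$p_m=1$. We may assume $c_\lambda(0)=0$. By (\ref{chi}),
$$\chi_\lambda=\zeta^3\sum p_j(\zeta^2-c_\lambda)^j .$$
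Putting $x=0$, we see that the $p_j$ are affine in $\lambda$. The coefficient of $\zeta^{N-2}$ then shows
that $c_\lambda$ is affine in $\lambda$, with some slope $c_1(x)$. The coefficient of $\lambda^m$ gives
$c_1^{m-1}(c_1-{\rm const})=0$. Since $c_1(0)=0$, we get $c_1=0$. An affine change of $x$ takes $c$,
modulo constants, to $0$, $x^2$ or $4x$. So we land in (ii), (v) or (vi).

In the remaining cases we claim that $\ell_\lambda$ is the same for infinitely many $\lambda$. We use
the remark that a function of $\lambda$ is constant if both it and its square are affine.

Let $r=1$. By weights, the coefficient of $\zeta^{N-2}$ in $\chi_\lambda$ is a fixed non-zero multiple of
$\ell_\lambda^2$. The coefficient of $\zeta^{N-4}x^4$ is a fixed non-zero multiple of
$(\ell_\lambda')^4$. So $(\ell'_\lambda)^2$ is constant, and we may assume that $\ell'_\lambda$ is
constant. Then $\ell_\lambda(0)$ and its square are affine, which proves the claim.

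Let $r=2$ and $N\geq11$. The coefficient of $\zeta^{N-2}$ is $-\kappa(e,f)\ell_\lambda$, where
$\kappa(e,f)>4$ is a fixed value of the Killing form. So $\ell_\lambda$ is affine in $\lambda$. The
invariant subspace $\fs^\circ$ contributes to $\chi_\lambda$ the factor $\zeta^2-4\ell_\lambda$. If
$\ell_\lambda$ were not constant, the complementary factor would have degree $0$ in $\lambda$. But its
coefficient of $\zeta^{N-4}$ is $(4-\kappa(e,f))\ell_\lambda$. This proves the claim.

We may now assume that $\ell=x$. If $r=1$ and $N=9$, we are in (vii). If $r=2$ and $N=11$, we are in
(viii) or (ix). Otherwise R) or S) holds. Alternative R) is impossible, since the operators
$H+\lambda K$ are distinct.

Consider alternative S) at $x=0$. The projection of $e+v$ to $\fq$ is a cyclic element, so it is
semisimple \cite{Ko}. It is also isotropic. An isotropic vector in a Cartan subalgebra of rank $2$
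identifies the real plane of roots conformally with $\C$. So its non-zero eigenvalues form a copy of the
root system. Multiplying $v$ by $t$ multiplies them by a fourth or a sixth root of $t$, respectively.
After a normalization of the parameter $t$, we therefore have
$$\chi_\lambda(\zeta,0)=\zeta^{N-8}(\zeta^4-t_\lambda)(\zeta^4+4t_\lambda)\qquad\mbox{or}\qquad
\chi_\lambda(\zeta,0)=\zeta^{N-12}(\zeta^6-t_\lambda)(\zeta^6+27t_\lambda).$$
Thus $t_\lambda$ and $t_\lambda^2$ are affine in $\lambda$, so $t_\lambda$ is constant. Again the
operators $H+\lambda K$ would coincide. This completes the proof. \epf

\begin{remark}\label{irredundant}\em
Suppose that a contact transformation takes a pencil of order $N\geq3$ from one space of the list into
another. By (\ref{lead}) it has the form $y=\varphi(x)$, $v=\psi(x,u)$. Since $\gamma=0$ on both sides,
$\psi$ is affine in $u$. So quasiconstant pencils go to quasiconstant ones. Looking at orders $13$ and
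$3$, we see that (i), (ii) and (iii) are needed.

For the non-quasiconstant pencils of order $N\geq5$, the transformation preserves the pole $u=0$ and the
operator $Q=D^2$. So $\varphi$ is fractional linear, and it is affine for $N\geq7$. The polynomial $\chi$
then changes by a change of basis of $E$. The third-order member of $\la H^{(5)},2xD^3+3D^2\ra$
contributes a non-degenerate binary quadratic form to $\chi$, while $D^3$ contributes a degenerate one.
Hence (iv) is needed. Finally, for large $x$ the polynomial $\chi/\zeta^3$ has constant roots in (ii).
For the operators of highest order in (v)--(ix) its principal part is, respectively,
$$(\zeta^2-x^2)^2,\qquad(\zeta^2-4x)^3,\qquad(\zeta^2-x^2)^2(\zeta^2-4x^2),$$
$$(\zeta^2-4x)^3(\zeta^2-16x),\qquad(\zeta^2-4x)^2(\zeta^2-x)^2 ,$$
and for the operators of order $7$ in (vi) it is $(\zeta^2-4x)^2$. The growth and the ratios of the
roots distinguish all these cases.
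\end{remark}

\end{document}
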